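\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Octahedral spaces of operators through an iterated limit]
{Octahedral norms in spaces of operators through an iterated limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B20, 46B28. Key words: octahedral norms, spaces of
operators, $\ell_1$-types}

\begin{abstract}
Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca proved that, if
$X^*$ and $Y$ have octahedral norm, then so does every closed
subspace of $L(X,Y)$ containing the finite rank operators. We obtain
this theorem directly from the definition by computing one iterated
limit. The proof needs no slices, no other characterization of
octahedrality, and no choice of almost norming vectors or
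functionals.
\end{abstract}

\maketitle

\section{Introduction.}

Octahedral norms go back to G. Godefroy \cite{G}, who used them to
recognize, up to renorming, the Banach spaces that contain $\ell_1$.
Much of their present interest comes from a duality proved in
\cite{BLR1}: the norm of $X^*$ is octahedral exactly when $X$ has the
strong diameter two property (SD2P), that is, when all convex
combinations of slices of its unit ball have diameter $2$.

J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca showed in
\cite[Theorem 3.5]{BLR2} that octahedrality passes from $X^*$ and $Y$
to every closed subspace of $L(X,Y)$ containing the finite rank
operators. They deduced that the SD2P is preserved by projective
tensor products. The hypothesis on only one of the two spaces is not
enough \cite[Theorem 3.8]{LLR2}.

The original proof works with convex combinations of $w^*$-slices in
the dual of the space of operators. Shorter arguments appeared later,
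and they are the closest to ours. R. Haller, J. Langemets and
M. P\~oldvere \cite[Theorem 2.1]{HLP} proved a quantitative extension
in terms of average roughness. J. Langemets, V. Lima and A. Rueda
Zoca (\cite[Theorem 2.2]{LLR1}, \cite[Proposition 3.1]{LLR2}) treated
$w^*$-to-weakly continuous operators by means of an extension
property of functionals on octahedral spaces. All these proofs first
replace the definition by an equivalent condition. They then fix
finitely many operators, attach to each one a vector and a functional
that almost norm it, build a rank one operator adapted to these data,
and estimate the errors that accumulate.

Our purpose is to replace these choices and estimates by an identity.
The definition of octahedrality provides a net $(f_\alpha)$ in the
unit sphere of $X^*$ and a net $(y_\beta)$ in that of $Y$, with no
reference to any operator. We show that
\begin{equation}\label{limit}
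\lim_\alpha\lim_\beta\|T+\lambda f_\alpha\otimes y_\beta\|
=\|T\|+|\lambda|
\qquad(T\in L(X,Y),\ \lambda\in\mathbb R),
\end{equation}
and the theorem follows by compactness. The reason for \eqref{limit}
is that along such nets the norms approach their limits from below.
The limits therefore commute with arbitrary suprema, including the
one that defines the operator norm.

The use of rank one operators is taken from \cite{BLR2}. The nets are
the nonseparable form of the $\ell_1$-type sequences of \cite{KSW},
which have their origin in \cite{M}, and the final compactness step
is standard (compare \cite[Lemma 3.1]{AMR}). Iterated limits of norms
are familiar from the theory of types \cite{KM}. What we add is
formula \eqref{limit} and its derivation, which we have not found in
the literature.

Let us fix the notation. Banach spaces are real and nonzero, and
$B_Z$, $S_Z$ and $Z^*$ denote the closed unit ball, the unit sphere
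and the dual of $Z$. We write $L(X,Y)$ for the space of bounded
linear operators from $X$ to $Y$. For $f\in X^*$ and $y\in Y$, the
operator $f\otimes y$ is $x\mapsto f(x)y$. Its norm is $\|f\|\|y\|$,
and these operators span $X^*\otimes Y$. The norm of $Z$ is
\emph{octahedral} when to each finite-dimensional subspace
$E\subseteq Z$ and each $\varepsilon>0$ there corresponds $z\in S_Z$
with
\begin{equation}\label{def}
\|u+\lambda z\|\geq(1-\varepsilon)(\|u\|+|\lambda|)
\qquad(u\in E,\ \lambda\in\mathbb R).
\end{equation}

\section{Main results.}

We begin with the interchange of limit and supremum.

\begin{proposition}\label{net}
If $Z$ has octahedral norm, there is a net $(z_\alpha)$ in $S_Z$ such
that
$$\lim_\alpha\,\sup_{i\in I}\|u_i+\lambda_i z_\alpha\|
=\sup_{i\in I}\,(\|u_i\|+|\lambda_i|)$$
for every nonempty bounded family $(u_i,\lambda_i)_{i\in I}$ in
$Z\times\mathbb R$.
\end{proposition}

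\begin{proof}
Direct the pairs $\alpha=(E,\varepsilon)$ by letting $E$ increase and
$\varepsilon$ decrease, and take $z_\alpha$ as in \eqref{def}. Then
$\|u_i+\lambda_i z_\alpha\|\to\|u_i\|+|\lambda_i|$ for each $i$, so
the lower limit of the suprema on the left is at least the right-hand
side. By the triangle inequality, none of them exceeds it.
\end{proof}

Two applications of this proposition give the theorem.

\begin{theorem}[{\cite[Theorem 3.5]{BLR2}}]\label{main}
Let $X$ and $Y$ be Banach spaces such that $X^*$ and $Y$ have
octahedral norm. Then every closed subspace $H$ of $L(X,Y)$
containing $X^*\otimes Y$ has octahedral norm.
\end{theorem}

\begin{proof}
Let $(f_\alpha)$ and $(y_\beta)$ be the nets given by Proposition
\ref{net} for $X^*$ and $Y$. For $T\in L(X,Y)$ and $f\in X^*$ we have
$\|T+f\otimes y_\beta\|=\sup_{x\in B_X}\|Tx+f(x)y_\beta\|$, so
\begin{equation}\label{inner}
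\lim_\beta\|T+f\otimes y_\beta\|
=\sup_{x\in B_X}(\|Tx\|+|f(x)|)
=\sup_{y^*\in B_{Y^*}}\|T^*y^*+f\|.
\end{equation}
The second equality holds because both sides are the supremum of
$|y^*(Tx)+f(x)|$ over $B_X\times B_{Y^*}$. Taking
$f=\lambda f_\alpha$ and using the proposition in $X^*$, we get
\eqref{limit}:
$$\lim_\alpha\lim_\beta\|T+\lambda f_\alpha\otimes y_\beta\|
=\lim_\alpha\sup_{y^*\in B_{Y^*}}\|T^*y^*+\lambda f_\alpha\|
=\|T\|+|\lambda|.$$

Now let $E\subseteq H$ be a finite-dimensional subspace and let
$\varepsilon>0$. The unit sphere $K$ of $E\oplus_1\mathbb R$ is
compact, so it has a finite $\varepsilon/2$-dense subset $F$. By
\eqref{limit} we can choose $\alpha$, and then $\beta$, so that
$S:=f_\alpha\otimes y_\beta\in S_H$ satisfies
$\|T+\lambda S\|>1-\varepsilon/2$ for all $(T,\lambda)\in F$. Then
$\|T+\lambda S\|>1-\varepsilon$ on $K$, and \eqref{def} follows by
homogeneity.
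\end{proof}

This completes the proof of the main theorem. Observe that one family
$\{f_\alpha\otimes y_\beta\}$, fixed in advance, serves for all $H$,
$E$ and $\varepsilon$. The application to tensor products is obtained
as in \cite{BLR2}, and it is the only place where we use the duality
of \cite{BLR1} stated in the introduction.

\begin{corollary}[{\cite[Corollary 3.6]{BLR2}}]
If $X$ and $Y$ have the SD2P, then so does their projective tensor
product $X\widehat{\otimes}_\pi Y$.
\end{corollary}

\begin{proof}
The norms of $X^*$ and $Y^*$ are octahedral. By Theorem \ref{main},
so is the norm of $L(X,Y^*)=(X\widehat{\otimes}_\pi Y)^*$.
\end{proof}

The same computation yields the two companion theorems of
\cite{BLR2}, with a single limit instead of two. Indeed, the last
paragraph of the proof of Theorem \ref{main} also shows that $Z$ has
octahedral norm whenever some net $(z_\gamma)$ in $S_Z$ satisfies
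\begin{equation}\label{single}
\lim_\gamma\|u+\lambda z_\gamma\|=\|u\|+|\lambda|
\qquad(u\in Z,\ \lambda\in\mathbb R).
\end{equation}
For $e\in S_Z$, the notation $n(Z,e)=1$ means that every $u\in Z$
satisfies
$\|u\|=\sup\{|\varphi(u)|:\varphi\in B_{Z^*},\ \varphi(e)=1\}$.
Evaluating at these functionals, we see that in this case
\begin{equation}\label{sign}
\max\{\|u+\lambda e\|,\ \|-u+\lambda e\|\}=\|u\|+|\lambda|
\qquad(u\in Z,\ \lambda\in\mathbb R).
\end{equation}

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{BLR2}}]\label{one}
A closed subspace $H$ of $L(X,Y)$ containing $X^*\otimes Y$ has
octahedral norm in each of the following cases:
\begin{enumerate}
\item[i)] $Y$ has octahedral norm and $n(X^*,f)=1$ for some
$f\in S_{X^*}$.
\item[ii)] $X^*$ has octahedral norm and $n(Y,y)=1$ for some
$y\in S_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We check \eqref{single} in $H$. Formula \eqref{inner} uses only the
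hypothesis on $Y$. In case i), together with \eqref{sign} and the
symmetry of $B_{Y^*}$, it gives
$$\lim_\beta\|T+\lambda f\otimes y_\beta\|
=\sup_{y^*\in B_{Y^*}}\|T^*y^*+\lambda f\|=\|T\|+|\lambda|.$$
In case ii), we compute the norm through the adjoint, which sends
$y^*$ to $T^*y^*+\lambda y^*(y)f_\alpha$. Proposition \ref{net} then
gives
$$\lim_\alpha\|T+\lambda f_\alpha\otimes y\|
=\sup_{y^*\in B_{Y^*}}(\|T^*y^*\|+|\lambda y^*(y)|)
=\sup_{x\in B_X}\|Tx+\lambda y\|,$$
both suprema being that of $|y^*(Tx+\lambda y)|$ over
$B_X\times B_{Y^*}$. By \eqref{sign} and the symmetry of $B_X$, this
equals $\|T\|+|\lambda|$.
\end{proof}

For operators on $\ell_1$ there is also a converse.

\begin{corollary}[{\cite[Corollary 3.12]{BLR2}}]
The norm of $L(\ell_1,Y)$ is octahedral exactly when the norm of $Y$
is.
\end{corollary}

\begin{proof}
If $Y$ has octahedral norm, apply Theorem \ref{one} i) with
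$f=(1,1,\ldots)\in\ell_\infty$. Conversely, let $(S_\gamma)$ be the
net given by Proposition \ref{net} for $L(\ell_1,Y)$, and put
$w_\gamma:=S_\gamma e_1\in B_Y$, where $(e_k)$ is the usual basis of
$\ell_1$ and $e_1^*$ is the first coordinate functional. The norm of
an operator on $\ell_1$ is its supremum on the basis, so for
$y\neq0$ and $\lambda\in\mathbb R$ we have
$$\max\{\|y+\lambda w_\gamma\|,|\lambda|\}
\geq\|e_1^*\otimes y+\lambda S_\gamma\|
\longrightarrow\|y\|+|\lambda|>|\lambda|.$$
Hence $\|y+\lambda w_\gamma\|\to\|y\|+|\lambda|$. In particular
$\|w_\gamma\|\to1$, and the vectors $w_\gamma/\|w_\gamma\|$, defined
for large $\gamma$, satisfy \eqref{single} in $Y$.
\end{proof}

\end{document}
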